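\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remD}{Remark D}
\numberwithin{equation}{section}

\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Chain Lemma in Composite Degree]{The Chain Lemma for Symbol Algebras \\ of Composite Degree}
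\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the chain lemma problem for symbol algebras in every degree $p^r$ with $p$ prime and $r \geq 2$. The problem asks whether any two presentations $(a,b)_n \cong (c,d)_n$ of the same algebra can be linked by changing one slot at a time. The answer is classically positive for $n=2$, and it is positive for $n=3$ by a theorem of Rost. We prove that it is positive for $n=4$, by joining any two Kummer elements of a division algebra of degree $4$ with a chain of length at most $14$. We prove that it is negative whenever $n$ is divisible by $8$ or by the square of an odd prime. Counterexamples exist over the rational function field in two variables over any global field containing a primitive $n$-th root of unity. They are detected by an invariant built from a partial sum of local reciprocity maps. As a consequence, the chain lemma holds in all degrees dividing $12$, and the problem in arbitrary degree is reduced to prime degrees $p \geq 5$.
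\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symbol algebras and chain lemmas}
Let $F$ be a field containing a primitive $n$-th root of unity $\zeta$. For $a, b \in F^\times$, the symbol algebra $(a,b)_n$ is the central simple $F$-algebra with generators $x,y$ and relations
\[
x^n = a, \quad y^n = b, \quad yx = \zeta xy.
\]
We call the pair $(a,b)$ a \emph{presentation} of this algebra. By the Merkurjev--Suslin theorem, symbol algebras generate the $n$-torsion of the Brauer group of $F$, so one would like to know how the different presentations of one algebra are related.

An \emph{elementary step} replaces a presentation by a presentation of an isomorphic algebra with the same first entry or the same second entry. Two presentations are \emph{chain equivalent} if finitely many elementary steps lead from one to the other. We say that \emph{the chain lemma holds in degree $n$} if, over every field containing a primitive $n$-th root of unity, any two presentations of isomorphic algebras are chain equivalent.

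For $n=2$ this follows from the common slot lemma for quaternion algebras. Tate studied common slots in prime degree over local and global fields in \cite{T}. Rost proved the chain lemma in degree $3$ in \cite{R1}, and Tignol showed in the appendix to that paper that a single common slot does not suffice there. An analog in characteristic $3$ is due to Vishne \cite{V}, and Chapman obtained partial results in degree $5$ in \cite{Ch2}. For a prime $p$, a form of the chain lemma which allows field extensions of degree prime to $p$ is part of Rost's contribution to the norm residue theorem \cite{R2,SJ,HW}. Chain lemmas are also used to bound symbol lengths \cite{CL}. To our knowledge, the chain lemma had been neither proved nor disproved in any degree not dividing $6$; see \cite[Ch.~3]{Ch1} for an account of the problem.

In this paper we show that the chain lemma is false in general, and we decide it for all prime powers that are not prime. Among those, it holds for $n=4$ only.

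\subsection{The chain lemma in degree 4}
Let $A$ be a central division $F$-algebra of degree $n$. An element $x \in A$ is a \emph{Kummer element} if $x^n \in F$ and $[F(x):F]=n$. The \emph{Kummer graph} of $A$ has these elements as vertices, with $x$ and $y$ adjacent when $yx = \zeta^{\pm 1} xy$.

\begin{thmA}
Let $F$ be a field containing a primitive fourth root of unity.
\begin{enumerate}
\item Any two Kummer elements of a central division $F$-algebra of degree $4$ are at distance at most $14$ in its Kummer graph.
\item If $(a,b)_4 \cong (c,d)_4$ over $F$, then $(a,b)$ and $(c,d)$ are linked by at most $57$ elementary steps.
\end{enumerate}
\end{thmA}

Part (1) is the degree $4$ counterpart of the theorem of Rost \cite{R1}, where the chains have length $4$. We have not tried to optimize the two bounds. Sivatski's chain lemma for biquaternion algebras \cite{Si} also concerns algebras of degree $4$, but it is a different statement: it compares the decompositions of an algebra of exponent $2$ into two quaternion algebras. In Theorem A the essential case is that of exponent $4$.

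The proof uses the grading of the algebra defined by a biquadratic subfield, and the twisted products $uv + \zeta vu$ of its homogeneous elements. These tools appear in the work of Rost, Serre and Tignol on trace forms \cite{RST}. The main new ingredient is an explicit solution of a system of four cubic trace equations (Proposition \ref{p-key}).

\subsection{Counterexamples in higher degree}
Our second result covers all other prime powers $p^r$ with $r \geq 2$, together with their multiples.

\begin{thmB}
Let $p$ be a prime, and let $n$ be divisible by $p^2$ if $p$ is odd and by $8$ if $p=2$. Let $k$ be a field containing a primitive $n$-th root of unity.
\begin{enumerate}
\item If $k$ is a global field, then some division algebra of degree $n$ over the rational function field $k(s,t)$ has two presentations which are not chain equivalent.
\item If $k$ is a number field, these presentations can be chosen so that they remain inequivalent over every finite extension of $k(s,t)$ of degree prime to $p$.
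\item For arbitrary $k$, some division algebra of degree and exponent $n$ over a finitely generated extension of $k$ has two presentations which are not chain equivalent.
\end{enumerate}
The Kummer graphs of these algebras are disconnected.
\end{thmB}

For instance, over $\Fset_{19}(T,s,t)$ the pairs
\begin{equation}
\label{example}
\big(2s^3, \; (T^3-2)\, t^3\big) \quad \mbox{and} \quad
\Big(2T^3(T-2)^3 s^3, \; \frac{(T^3-2)\, T^3}{(T-2)^3}\, t^3\Big)
\end{equation}
present the same division algebra of degree $9$ and are not chain equivalent (Sect.~\ref{s-example}).

An elementary step with fixed first slot amounts to replacing the generator $y$ by $uy$ with $u \in F(x)^\times$. On the central $n$-th powers this is the substitution $b \mapsto N_{F(x)/F}(u)\, b$. We follow the effect of such substitutions on a tame symbol of $\{a,b\} \in K_2(F)$, without reducing modulo $n$. This is analogous to the invariance of the $K_2$-class of a cluster under mutation, due to Fock and Goncharov \cite{FG}. We work with algebras of twisted Laurent series, as Platonov did in reduced $K$-theory \cite{P}. There the tame symbol changes by $n$-th powers of norms from certain subfields of a bicyclic extension of $k$. These norms are killed by a character of $k^\times$ modeled on the one that Serre and Tate attached to a biquadratic extension \cite[Exercise 5]{CF}; see \cite{BLP} for the related theory of multinorm equations.

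Theorems A and B, the known cases $n=2,3$, and primary decomposition (Lemma \ref{l-primary}) give the following.

\begin{corC}
The chain lemma holds in every degree dividing $12$. For a prime $p$ and $r \geq 2$, it holds in degree $p^r$ if and only if $p^r = 4$.
\end{corC}

\begin{remD}
We do not decide the chain lemma in prime degree $p \geq 5$. By Lemma \ref{l-primary}, every degree not covered by Theorem B or Corollary C reduces to that case.
\end{remD}

\subsection{Notation}
The Brauer class of $(a,b)_n$ is denoted by $[a,b]_n$, and Brauer groups are written additively. Symbols of degree $d \mid n$ are formed with the root of unity $\zeta^{n/d}$. Chain equivalence is denoted by $\sim$, and the distance in a Kummer graph by $\dist$. The group of roots of unity of a field $k$ is denoted by $\mu(k)$.

\section{Preliminaries on symbols and chains}
In this section we relate chain equivalence to the Kummer graph, and reduce questions about both to a generic situation. The basic facts on central simple algebras that we use can be found in \cite{GS}.

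\subsection{Primary decomposition}
The class $[a,b]_n$ is bimultiplicative and skew-symmetric, and
\[
[a,-a]_n = 0, \qquad \tfrac{n}{d}\,[a,b]_n = [a,b]_d \quad \mbox{for} \; \; d \mid n.
\]
It vanishes exactly when $b$ is a norm from $F[X]/(X^n-a)$. Multiplying a slot by an $n$-th power is an elementary step. All presentations of the split algebra are equivalent, because for them $(a,b) \sim (a,1) \sim (1,1)$.

\begin{lemma}
\label{l-primary}
Let $n = n_1 n_2$ with $n_1$, $n_2$ coprime. Two pairs are chain equivalent in degree $n$ if and only if they are chain equivalent in degrees $n_1$ and $n_2$.
\end{lemma}

\begin{proof}
We have $F^\times/F^{\times n} = F^\times/F^{\times n_1} \times F^\times/F^{\times n_2}$, and $[a,b]_n = [c,d]_n$ holds exactly when the same equality holds in degrees $n_1$ and $n_2$. So a chain in degree $n$ is a chain in both smaller degrees. Conversely, given a chain in each of the two degrees, perform the first one on the first factor while keeping the second factor fixed, and then do the opposite.
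\end{proof}

\subsection{The Kummer graph}
Let $A$ be a central division $F$-algebra of degree $n$. For $x,y \in A^\times$, write $x \to y$ if $yx = \zeta xy$. In that case the monomials $x^i y^j$ with $0 \leq i,j < n$ are joint eigenvectors for the conjugations by $x$ and $y$, with distinct pairs of eigenvalues. Hence they form a basis of $A$. It follows that $x$ and $y$ are Kummer elements and that $(x^n,y^n)$ is a presentation of $A$. By the Skolem--Noether theorem, each Kummer element $x$ has a partner $y$ with $x \to y$. The set of all its partners is $F(x)^\times y$.

\begin{lemma}
\label{l-graph}
If $x \to y$, $x' \to y'$ and $\dist(x,x') \leq N$, then $(x^n,y^n)$ and $(x'^n,y'^n)$ are linked by at most $4N+1$ elementary steps.
\end{lemma}

\begin{proof}
Changing the partner of a Kummer element is one elementary step. If $u \to v$, then $v \to u^{-1}$, and for $a = u^n$, $b = v^n$ we have three elementary steps
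\[
(a,b) \sim (a, -b/a) \sim (b, -b/a) \sim (b, a^{-1}).
\]
Thus a path of length $N$ requires three steps for each edge and one for each vertex.
\end{proof}

\subsection{Specialization}
\label{s-spec}
Set $\widehat{F} := F(\!(t_1)\!) \cdots (\!(t_r)\!)$, and let $\lambda : \widehat{F}^\times \to F^\times$ be the homomorphism which takes the coefficient of the lowest term. The map $\Br(F) \to \Br(\widehat{F})$ is injective.

\begin{lemma}
\label{l-spec}
Applying $\lambda$ to all entries of a chain of elementary steps over $\widehat{F}$ gives a chain of elementary steps over $F$.
\end{lemma}

\begin{proof}
Let $F' := F(\!(t_1^{1/n})\!) \cdots (\!(t_r^{1/n})\!)$. For each $f \in \widehat{F}^\times$, the quotient $f/\lambda(f)$ is an $n$-th power in $F'$. So $[f,g]_n$ and $[\lambda(f),\lambda(g)]_n$ agree over $F'$, and the claim follows from the injectivity of $\Br(F) \to \Br(F')$.
\end{proof}

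If $P$ is a smooth rational point of an integral $F$-variety $V$, then a system of local parameters at $P$ defines an embedding $F(V) \subset \widehat{F}$. We have $\lambda(f) = f(P)$ for all $f$ that are invertible at $P$.

\subsection{The generic pair of presentations}
Let $\mathsf{a},\mathsf{b},\mathsf{c},\mathsf{d}$ be the coordinates of the torus $\mathbb{G}_m^4$ over $F$. Denote by $\UU \to \mathbb{G}_m^4$ the scheme of isomorphisms between the Azumaya algebras $(\mathsf{c},\mathsf{d})_n$ and $(\mathsf{a},\mathsf{b})_n$. It is a torsor under a form of $\mathrm{PGL}_n$, so $\UU$ is a smooth and geometrically integral $F$-variety. It carries an Azumaya algebra $\mathsf{A}$ with two pairs of standard generators $(\mathsf{x},\mathsf{y})$ and $(\mathsf{x}',\mathsf{y}')$, whose $n$-th powers are $(\mathsf{a},\mathsf{b})$ and $(\mathsf{c},\mathsf{d})$. We call these two pairs, viewed over $F(\UU)$, the \emph{generic presentations}.

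\begin{proposition}
\label{p-generic}
The following hold.
\begin{enumerate}
\item $\mathsf{A}_{F(\UU)}$ is a division algebra of exponent $n$.
\item If the generic presentations are linked by $N$ elementary steps, then so are any two presentations of isomorphic algebras over any field containing $F$.
\item If $\dist(\mathsf{x},\mathsf{x}') \leq N$ in $\mathsf{A}_{F(\UU)}$, then $\dist(x,x') \leq N$ for all Kummer elements $x,x'$ of any central division $F$-algebra of degree $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be a symbol algebra over a field $K \supseteq F$, with two pairs of standard generators $(x,y)$ and $(x',y')$. These data define a point $P \in \UU(K)$, and hence embeddings $F(\UU) \subseteq K(\UU) \subset \widehat{K}$. Part (2) now follows from Lemma \ref{l-spec}.

In the completed local ring $R = K[[t_1, \ldots, t_r]]$ at $P$, the functions $\mathsf{a}/\mathsf{a}(P)$ and $\mathsf{b}/\mathsf{b}(P)$ are $n$-th powers of series with constant term $1$. Rescaling $\mathsf{x}$ and $\mathsf{y}$ by these series identifies $\mathsf{A}_R$ with $A \otimes_K R$, in such a way that $\mathsf{x}$ and $\mathsf{x}'$ have constant terms $x$ and $x'$. In particular, the exponent of $A$ divides that of $\mathsf{A}_{F(\UU)}$. Taking for $A$ the symbol in two independent variables over $F$, which has exponent $n$, proves (1).

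If $A$ is a division algebra, then taking the lowest coefficient is a multiplicative map from the nonzero elements of $A \otimes_K \widehat{K}$ to $A^\times$. It preserves the relation $\to$, so it sends a path from $\mathsf{x}$ to $\mathsf{x}'$ to a path from $x$ to $x'$. This proves (3).
\end{proof}

\section{Kummer elements in division algebras of degree 4}
In this section we prove Theorem A. It will be deduced from the following special case.

\begin{theorem}
\label{t-four}
Let $A$ be a central division algebra of degree $4$ and exponent $4$ over a field $F$ containing a primitive fourth root of unity $\zeta$. Then $\dist(x,x') \leq 14$ for all Kummer elements $x,x' \in A$.
\end{theorem}

We fix such an algebra $A$ until the end of the proof. It has no quaternion $F$-subalgebra, since otherwise its exponent would be $2$.

\subsection{Square-central elements}
Set $\tau := \frac14 \Trd_A$, and write $u \perp v$ when $\tau(uv)=0$. An element which anticommutes with a nonzero element lies in $\Ker \tau$. We call $j \in A$ \emph{square-central} if $j \notin F$ and $j^2 \in F$. Then $F(j) \cap \Ker\tau = Fj$. The square of a Kummer element is square-central. We will repeatedly use two facts.

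\begin{enumerate}
\item[(P)] The centralizer $B$ of a square-central element $j$ is a quaternion algebra over $F(j)$. An element of $B \setminus F(j)$ whose square lies in $F(j)$ is a pure quaternion. If $v$ and $w$ are pure, then $vw+wv \in F(j)$.
\item[(Q)] If $x$ and $u$ are adjacent, then $x^2$ anticommutes with $u$ and commutes with $u^2$. Hence every nonzero element $v$ of the plane $F(x^2)u$ is adjacent to $x$ and satisfies $v^2 \in F^\times u^2$.
\end{enumerate}

\begin{lemma}
\label{l-root}
If a square-central element $w$ anticommutes with a Kummer element $x$, then there exists $z$ with $x \to z$ and $z^2 \in F^\times w$.
\end{lemma}

\begin{proof}
Choose $y$ with $x \to y$, and let $\sigma$ be the conjugation by $y$ on $F(x)$. Then $w = h y^2$ for some $h \in F(x)^\times$, and $w^2 \in F$ gives $h\, \sigma^2(h) \in F$. So $h/\sigma(h)$ has norm $1$ over $F(x^2)$. By Hilbert's Theorem 90, $h/\sigma(h) = f/\sigma^2(f)$ for some $f \in F(x)^\times$. This means that $f \sigma(f)/h$ is fixed by $\sigma$. Therefore $z := fy$ satisfies $z^2 = f\sigma(f) y^2 \in F^\times w$.
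\end{proof}

\begin{lemma}
\label{l-same}
If $x$ and $x'$ are Kummer elements with $x'^2 \in F x^2$, then $\dist(x,x') \leq 4$.
\end{lemma}

\begin{proof}
Choose $y$ adjacent to $x$, and a nonzero $x_1 \in F(y^2) x$ with $x_1 \perp x'$. By (Q), $\dist(x,x_1) \leq 2$ and $x_1^2 \in F^\times x^2$. By (P), the element $x_1 x' + x' x_1$ lies in $F(x^2) \cap \Ker \tau$, so it equals $2 \rho x_1^2$ for some $\rho \in F$. Then $v := x' - \rho x_1$ anticommutes with $x_1$, and
\[
v^2 = x'^2 - \rho^2 x_1^2 \in F x_1^2.
\]
If $v=0$, then $x'$ is adjacent to $y$. Otherwise $w := x_1^{-1} v$ anticommutes with $x_1$ and $w^2 = -x_1^{-2} v^2 \in F$, so $w$ is square-central. Lemma \ref{l-root} gives $z$ with $x_1 \to z$ and $z^2 \in F^\times w$. Since $z$ commutes with $w$ and $x' = x_1(\rho + w)$, we also have $x' \to z$. Thus $x, y, x_1, z, x'$ is a path.
\end{proof}

\begin{lemma}
\label{l-pivot}
Let $x$ and $u$ be adjacent, let $j := u^2$, and let $j'$ be a square-central element with $j' \perp F(x^2) u$. Set
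\[
w := \begin{cases}
j' & \mbox{if } jj' = j'j, \\
jj' + j'j - 2 \tau(jj') & \mbox{otherwise.}
\end{cases}
\]
Then $w$ is square-central and commutes with $j$ and $j'$. Moreover, there is a Kummer element $z$ with $z^2 \in F^\times w$ and $\dist(x,z) \leq 2$.
\end{lemma}

\begin{proof}
The first claim is clear if $j$ and $j'$ commute, so suppose that they do not. The element $q := jj'+j'j$ commutes with both, so $F(q)$ is not a maximal subfield. If $q$ were in $F$, then $j$ and $j' - \frac12 q j^{-1}$ would be anticommuting square-central elements, and they would generate a quaternion $F$-subalgebra. Hence $[F(q):F]=2$ and $w = q - \tau(q)$ is square-central.

We turn to the second claim, in both cases. If $w \in F(j)$, then $w \in F^\times j$ and we take $z := u$. Otherwise, by (P) and (Q), we have an $F$-linear map
\[
F(x^2) u \to F(j), \qquad v \mapsto vw + wv.
\]
If $w = j'$, its image lies in $\Ker \tau$. In the other case, note that $j^{-1} v$ anticommutes with $x^2$, so
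\[
\tau\big(j^{-1}(vw+wv)\big) = 4 \tau(v j') - 4 \tau(jj')\, \tau(j^{-1} v) = 0.
\]
In either case the image has dimension at most $1$. Therefore some nonzero $v \in F(x^2) u$ anticommutes with $w$. This $v$ is adjacent to $x$, and we apply Lemma \ref{l-root} to $v$ and $w$.
\end{proof}

\subsection{Kummer elements with commuting squares}
\label{s-commuting}
Let $j_1, j_2$ be commuting square-central elements with $j_2 \notin F j_1$, and set $j_3 := j_1 j_2$. Then $L := F(j_1,j_2)$ is a maximal subfield, and
\[
A = L \oplus A_1 \oplus A_2 \oplus A_3,
\]
where $A_r$ consists of the elements which commute with $j_r$ and anticommute with the other two of $j_1,j_2,j_3$. This is a grading by the Klein four-group, and its components are mutually orthogonal. If $v \in A_r$, then $v^2 \in L$ commutes with $v$, so $v^2 \in F(j_r)$.

The next proposition allows Lemma \ref{l-pivot} to be applied from both ends of the desired path at once.

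\begin{proposition}
\label{p-key}
For $r = 1,2$, let $x_r = j_3 + z_r$ be a Kummer element with $z_r \in A_r$ and $x_r^2 \in F^\times j_r$. Then there exist $u_1$ adjacent to $x_1$ and $u_2$ adjacent to $x_2$ such that
\[
u_1^2 \perp F(j_2)\, u_2 \quad \mbox{and} \quad u_2^2 \perp F(j_1)\, u_1.
\]
\end{proposition}

\begin{proof}
Set $\ep_1 := \zeta$ and $\ep_2 := -\zeta$. For $r=1,2$, define
\begin{gather*}
y_r := j_r z_r^{-1}, \qquad c := y_1 y_2 - y_2 y_1, \qquad g := j_3 c, \\
v_r := g y_r + \ep_r y_r g, \qquad u_r := x_r v_r + \ep_r v_r x_r.
\end{gather*}
Then $y_r \in A_r$, $c,g \in A_3$, $v_1 \in A_2$ and $v_2 \in A_1$. The decomposition of $u_r$ into homogeneous components is
\begin{equation}
\label{u-decomp}
u_r = (1-\ep_r)\, j_3 v_r + e_r, \quad \mbox{where} \quad e_r := z_r v_r + \ep_r v_r z_r \in A_3.
\end{equation}

\emph{Step 1: $u_r$ is adjacent to $x_r$.} The element $z_r^2 = x_r^2 - j_3^2$ has two nonzero coordinates in the basis $1, j_r$ of $F(j_r)$. So $z_r \neq 0$, and $y_r^2 = j_r^2 z_r^{-2}$ also has two nonzero coordinates. If $c$ were zero, then $y_2$ would commute with $y_1^2$ and hence with $j_1$, which is false. Thus $g \neq 0$. If $v_r$ were zero, then $g$ would anticommute with $y_r^2$, contradicting $\tau(y_r^2) \neq 0$. Thus $v_r \neq 0$, and $u_r \neq 0$ by \eqref{u-decomp}. Since $v_r$ anticommutes with $x_r^2$,
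\[
\ep_r u_r x_r = \ep_r x_r v_r x_r + x_r^2 v_r = x_r u_r.
\]

\emph{Step 2: two identities.} Denote the nontrivial automorphism of $F(j_3)/F$ by a bar, so that $y_r g^2 = \overline{g^2}\, y_r$. Using $\ep_r^2=-1$, we obtain
\begin{equation}
\label{id1}
v_r g + \ep_r g v_r = \ep_r (y_r g^2 + g^2 y_r) = 2 \ep_r \tau(g^2)\, y_r.
\end{equation}
We claim that
\begin{equation}
\label{id2}
v_1 v_2 + v_2 v_1 \in F g.
\end{equation}
Expanding the two products gives
\begin{align*}
v_1 v_2 &= g y_1 g y_2 + y_1 g y_2 g - \zeta\, g y_1 y_2 g + \zeta\, y_1 g^2 y_2, \\
v_2 v_1 &= g y_2 g y_1 + y_2 g y_1 g + \zeta\, g y_2 y_1 g - \zeta\, y_2 g^2 y_1.
\end{align*}
Since $c = j_3^{-1} g$ commutes with $g$, their sum is
\[
g \omega + \omega g - \zeta \big(g^2 - \overline{g^2}\big) j_3^{-1} g, \quad \mbox{where} \quad \omega := y_1 g y_2 + y_2 g y_1.
\]
Here $(g^2 - \overline{g^2}) j_3^{-1} \in F$. Furthermore, as $y_1^2$ and $y_2^2$ commute,
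\[
\omega = -j_3 (y_1 c y_2 + y_2 c y_1) = j_3 \big( (y_1 y_2)^2 - (y_2 y_1)^2 \big).
\]
The two squares on the right lie in $F(j_3)$ and have the same trace, so their difference lies in $F j_3$. Hence $\omega \in F$, which proves \eqref{id2}.

\emph{Step 3: orthogonality.} Let $h \in F(j_2)$. By \eqref{u-decomp}, $u_1^2 \in L \oplus A_1$ and $h u_2 \in A_1 \oplus A_3$. Their components in $A_1$ are
\[
(1-\ep_1)\, j_3 (v_1 e_1 + e_1 v_1) \quad \mbox{and} \quad (1-\ep_2)\, h j_3 v_2.
\]
Therefore $\tau(u_1^2 h u_2)$ is a scalar multiple of
\[
\tau\big( (v_1 e_1 + e_1 v_1) h v_2 \big) = \tau\big( e_1 h (v_2 v_1 + v_1 v_2) \big),
\]
where we used that $h$ commutes with $v_1$. By \eqref{id2}, this is a scalar multiple of $\tau(e_1 h g)$. By \eqref{id1} and the relation $y_1 z_1 = j_1$,
\[
\tau(e_1 h g) = \tau\big( z_1 h (v_1 g + \ep_1 g v_1) \big) = 2 \ep_1 \tau(g^2)\, \tau(h j_1) = 0.
\]
So $u_1^2 \perp F(j_2) u_2$. Equations \eqref{u-decomp}--\eqref{id2} are symmetric in the indices $1$ and $2$, and the same computation gives $u_2^2 \perp F(j_1) u_1$.
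\end{proof}

\begin{proposition}
\label{p-commuting}
If the squares of two Kummer elements $x_1, x_2$ commute, then $\dist(x_1,x_2) \leq 12$.
\end{proposition}

\begin{proof}
Set $j_r := x_r^2$. By Lemma \ref{l-same} we may assume that $j_2 \notin F j_1$. Choose $y$ adjacent to $x_1$. The plane $F(y^2) x_1$ contains a nonzero element orthogonal to $j_2$. By (Q), this element is at distance at most $2$ from $x_1$, and its square lies in $F^\times j_1$. The same applies to $x_2$. So it suffices to prove that $\dist(x_1,x_2) \leq 8$ under the assumptions
\[
x_r^2 \in F^\times j_r, \qquad x_1 \perp j_2, \qquad x_2 \perp j_1.
\]

We have $x_r \in L \oplus A_r$ and $\tau(x_r) = \tau(x_r^3) = 0$. Thus $x_r$ is orthogonal to $1$, $j_1$ and $j_2$, that is, $x_r \in F j_3 \oplus A_r$. If $x_1 \in A_1$, then $x_1$ anticommutes with $j_2$, and Lemmas \ref{l-root} and \ref{l-same} give $\dist(x_1,x_2) \leq 5$. The case $x_2 \in A_2$ is the same. Otherwise we rescale $x_1$ and $x_2$, which does not change their neighbors, so that Proposition \ref{p-key} applies. Let $u_1$ and $u_2$ be the elements it provides.

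If $u_1^2$ and $u_2^2$ commute, then Lemma \ref{l-pivot} for $(x,u,j') = (x_1,u_1,u_2^2)$ gives $z$ with $\dist(x_1,z) \leq 2$ and $z^2 \in F^\times u_2^2$. By Lemma \ref{l-same}, $\dist(x_1,x_2) \leq 2+4+1$.

If they do not commute, apply Lemma \ref{l-pivot} to both $(x_1,u_1,u_2^2)$ and $(x_2,u_2,u_1^2)$. The element $w$ is the same in the two cases. We obtain Kummer elements with proportional squares, at distance at most $2$ from $x_1$ and $x_2$ respectively. By Lemma \ref{l-same}, $\dist(x_1,x_2) \leq 2+4+2$.
\end{proof}

\subsection{Proofs of Theorem \ref{t-four} and Theorem A}

\begin{proof}[Proof of Theorem \ref{t-four}]
Choose $y$ with $x \to y$. The requirement $x'^2 \perp F(x^2) u$ imposes two linear conditions on $u$, so it is met by a nonzero element $u$ of the four-dimensional space $F(x) y$. This element is adjacent to $x$. Lemma \ref{l-pivot} with $j' = x'^2$ gives a Kummer element $z$ such that $\dist(x,z) \leq 2$ and $z^2$ commutes with $x'^2$. By Proposition \ref{p-commuting}, $\dist(z,x') \leq 12$.
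\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{p-generic}(1), Theorem \ref{t-four} applies to $\mathsf{A}_{F(\UU)}$, so $\dist(\mathsf{x},\mathsf{x}') \leq 14$. Part (1) follows from Proposition \ref{p-generic}(3). Part (2) follows from Lemma \ref{l-graph} and Proposition \ref{p-generic}(2).
\end{proof}

\section{Bicyclic extensions of global fields}
\label{s-global}
In this section we construct the arithmetic input for Theorem B. The results from class field theory that we use can be found in \cite[Ch.~VI--VII]{CF}. Throughout,
\begin{equation}
\label{nm}
n = pm \; \mbox{ is a power of the prime } p, \; \mbox{ with } \; m \geq 3,
\end{equation}
and $k$ is a global field containing a primitive $n$-th root of unity $\zeta$.

\subsection{A partial sum of reciprocity maps}
Let $\alpha, \beta \in k^\times$ be such that $L := k(\alpha^{1/m}, \beta^{1/p})$ has degree $n$ over $k$. We identify
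\[
G := \Gal(L/k) = \Zset/m \times \Zset/p,
\]
where $(i,j)$ multiplies $\alpha^{1/m}$ by $\zeta^{pi}$ and $\beta^{1/p}$ by $\zeta^{mj}$. Set $C := 0 \times \Zset/p$. This subgroup has order $p$ and is not contained in $pG$. Therefore
\begin{equation}
\label{maximal}
H \cap C = 0 \quad \mbox{for every cyclic subgroup } H \neq C \mbox{ of } G.
\end{equation}

For a place $v$ of $k$, let $G_v \subseteq G$ be its decomposition group and $\psi_v : k_v^\times \twoheadrightarrow G_v$ the local reciprocity map. The reciprocity law states that $\sum_v \psi_v(c) = 0$ for $c \in k^\times$. We retain part of this sum and define the homomorphism
\[
\varphi : k^\times \to C, \qquad \varphi(c) := \sum_{v \,:\, G_v = C} \psi_v(c).
\]

\begin{definition}
The pair $(\alpha,\beta)$ is \emph{admissible} if $[L:k]=n$, all groups $G_v$ are cyclic, and $\varphi$ vanishes on $\mu(k)$.
\end{definition}

\begin{lemma}
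\label{l-norms}
If $(\alpha,\beta)$ is admissible and $H \subseteq G$ is cyclic, then $\varphi$ vanishes on the norms from $L^H$ to $k$.
\end{lemma}

\begin{proof}
If $c$ is such a norm, then $\psi_v(c) \in H \cap G_v$ for all $v$. For $H \neq C$, every term of $\varphi(c)$ is zero by \eqref{maximal}. For $H = C$, \eqref{maximal} gives $\psi_v(c) = 0$ whenever $G_v \neq C$. Then $\varphi(c) = \sum_v \psi_v(c) = 0$.
\end{proof}

\subsection{Existence results}

\begin{lemma}
\label{l-admissible}
There exists an admissible pair over $k$.
\end{lemma}

\begin{proof}
Let $S$ be a nonempty finite set of places containing the archimedean ones and those dividing $p$, and let $k'/k$ be a finite Galois extension. The subgroup
\[
k^\times \cdot \Big( \prod_{v \in S} k_v^{\times n} \times \prod_{v \notin S} \mathcal{O}_v^\times \Big)
\]
of the id\`ele group is open and of finite index. By the Chebotarev theorem, some place $\pp \notin S$ splits completely in $k'$ and in the class field of this subgroup. The id\`ele given by a uniformizer at $\pp$ then lies in the subgroup. Hence there is an element of $k^\times$ which has valuation $1$ at $\pp$, is an $n$-th power at each $v \in S$, and is a unit at all other places.

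Apply this to $S$ and $k' := k(\mu(k)^{1/n})$ to obtain $\pp$ and $\alpha$. Then apply it to $S \cup \{\pp\}$ and $k'(\alpha^{1/n})$ to obtain $\qq$ and $\beta$. The ramification at $\pp$ and $\qq$ shows that $[L:k]=n$. The places in $S$ split completely in $L$, and all places other than $\pp$ and $\qq$ are unramified. The groups $G_\pp$ and $G_\qq$ are cyclic because $\beta \in k_\pp^{\times n}$ and $\alpha \in k_\qq^{\times n}$. Finally, the elements of $\mu(k)$ are units which are $n$-th powers at $\pp$ and $\qq$, so all $\psi_v$ vanish on them.
\end{proof}

The next proposition is the only place where $n=4$ has to be excluded.

\begin{proposition}
\label{p-c}
For every admissible pair $(\alpha,\beta)$ there exist $c_1, c_2 \in k^\times$ such that
\begin{equation}
\label{c-cond}
[\alpha,c_2]_m = [\beta,c_1]_p \quad \mbox{and} \quad \varphi(c_2) \neq 0.
\end{equation}
\end{proposition}

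\begin{proof}
We choose cyclic subgroups $H_1,H_2,H_3 \subseteq G$ and elements $g_r \in H_r$ as follows. If $p$ is odd, let
\[
g_1 := (0,-2), \quad g_2 := (m/p, 1), \quad g_3 := (-m/p, 1), \quad H_r := \langle g_r \rangle.
\]
If $p=2$, then $4 \mid m$, and we let
\[
g_1 := (0,1), \quad g_2 := (m/2,1), \quad g_3 := (m/2,0),
\]
with $H_1 := \langle g_1 \rangle$, $H_2 := \langle g_2 \rangle$ and $H_3 := \langle (m/4,1) \rangle$. In both cases $g_1+g_2+g_3=0$ and $H_1 = C$, while $H_2$ and $H_3$ differ from $C$ and project onto the factor $\Zset/p$.

By the Chebotarev theorem there are distinct finite places $v_1,v_2,v_3$ with $G_{v_r} = H_r$. Choose an id\`ele whose image under $\psi_{v_r}$ is $g_r$ and whose other components are $1$. It lies in the kernel of the global reciprocity map, so it is the product of some $c_2 \in k^\times$ and the norm of an id\`ele of $L$. Thus $\psi_{v_r}(c_2) = g_r$, and $\psi_v(c_2) = 0$ at all other places. In particular, $\varphi(c_2) = g_1 \neq 0$.

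The order of $[\alpha,c_2]_m$ in $\Br(k_v)$ is the order of the first coordinate of $\psi_v(c_2)$. It equals $p$ at $v_2$ and $v_3$, and $1$ elsewhere. The extension $k(\beta^{1/p})/k$ has local degree $p$ at $v_2$ and $v_3$. By the Albert--Brauer--Hasse--Noether theorem it splits $[\alpha,c_2]_m$. Therefore this class equals $[\beta,c_1]_p$ for some $c_1 \in k^\times$.
\end{proof}

\section{An invariant of chain equivalence}
In this section we turn the character $\varphi$ into an invariant of presentations and prove Theorem B. We keep the notation of Sect.~\ref{s-global} and fix an admissible pair $(\alpha,\beta)$.

\subsection{Theorem on inequivalent presentations}
Set $F := k(\!(s)\!)(\!(t)\!)$ and
\[
D := (\alpha s^m, \beta t^p)_n.
\]

\begin{theorem}
\label{t-invariant}
The $F$-algebra $D$ is a division algebra. If $c_1,c_2 \in k^\times$ satisfy \eqref{c-cond}, then
\begin{equation}
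\label{two}
(\alpha s^m, \; \beta t^p) \quad \mbox{and} \quad (\alpha c_1^m s^m, \; \beta c_2^p t^p)
\end{equation}
are presentations of $D$ which are not chain equivalent over $F$.
\end{theorem}

We first describe $D$. Let $x,y$ be its standard generators. The elements $\xi := x^p/s$ and $\eta := y^m/t$ commute, and $\xi^m = \alpha$, $\eta^p = \beta$. So $k[\xi,\eta]$ is a copy of $L$, and
\[
D = \bigoplus_{0 \leq i < p, \; 0 \leq j < m} L(\!(s)\!)(\!(t)\!)\, x^i y^j.
\]
Substituting $s = \xi^{-1} x^p$ and $t = \eta^{-1} y^m$ identifies $D$ with the ring of twisted iterated Laurent series $L(\!(x)\!)(\!(y)\!)$. Here $yx = \zeta xy$, and the conjugations by $x$ and $y$ act on $L$ as $(0,-1)$ and $(1,0) \in G$.

Hence $D$ is a division algebra. The exponent of the lowest term is a valuation $\nu : D^\times \to \Zset^2$ with residue field $L$, and $\nu(F^\times) = p\Zset \times m \Zset$. Conjugation by an element of value $(i,j)$ induces the automorphism $(j,-i)$ of the residue field. This gives an isomorphism
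\begin{equation}
\label{theta}
\theta : \nu(D^\times)/\nu(F^\times) \xrightarrow{\ \simeq \ } G.
\end{equation}

\subsection{The effect of an elementary step}
Every $a \in F^\times$ is the product of a unique monomial $\lambda(a) s^{i(a)} t^{j(a)}$ with $\lambda(a) \in k^\times$ and a $1$-unit. All $1$-units are $n$-th powers of $1$-units. Let
\[
\Gamma := k^\times/\mu(k).
\]
This group is torsion free, and $\varphi$ is defined on it by admissibility. Denote the kernel of $\varphi : \Gamma \to C$ by $\Gamma_0$, and set
\[
\partial(a,b) := \lambda(b)^{i(a)} \lambda(a)^{-i(b)} \in \Gamma \quad \mbox{for} \; \; a,b \in F^\times.
\]
This pairing is bimultiplicative and alternating, and it is trivial when one argument is a $1$-unit.

\begin{proposition}
\label{p-step}
Let $z \in D$ be a Kummer element, $a := z^n$ and $K := F(z)$. Then $\partial(a, N_{K/F}(u)) \in \Gamma_0^n$ for all $u \in K^\times$, where $\Gamma_0^n$ is the group of $n$-th powers of elements of $\Gamma_0$.
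\end{proposition}

\begin{proof}
After multiplying $z$ by a $1$-unit of $F$, we may assume that $a = a_0 s^i t^j$ with $a_0 \in k^\times$. Let $f := \gcd(n,i,j)$ and $e := n/f$. Then $\nu(z)$ has order $e$ modulo $\nu(F^\times)$. The element
\[
z_0 := z^e s^{-i/f} t^{-j/f}
\]
satisfies $z_0^f = a_0$ and has degree $f$ over $F$. So $K_0 := k(z_0)$ has degree $f$ over $k$. Since $[K:F] = ef$, the fundamental inequality shows that $K$ has residue field $K_0$, and that its value group is generated by $\nu(F^\times)$ and $\nu(z)$.

The residue field of $K$ is a subfield of $L$ fixed by $H := \langle \theta(\nu(z)) \rangle$. By \eqref{theta}, $H$ has order $e$, so $K_0 \cong L^H$. By Lemma \ref{l-norms}, all norms from $K_0$ to $k$ map into $\Gamma_0$.

The group $K^\times$ is generated by $s$, $t$, $z$, $K_0^\times$ and the $1$-units of $K$. The norm of a $1$-unit is a $1$-unit because $F$ is henselian, and $N_{K/F}(z) = \pm a$. So these generators contribute trivially, and so does $t$. For $s$ and for $u_0 \in K_0^\times$, we have in $\Gamma$
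\begin{align*}
\partial\big(a, N_{K/F}(s)\big) &= a_0^{-n} = N_{K_0/k}(z_0)^{-n}, \\
\partial\big(a, N_{K/F}(u_0)\big) &= N_{K_0/k}(u_0)^{ei} = \big( N_{K_0/k}(u_0)^{i/f} \big)^n.
\end{align*}
Both elements lie in $\Gamma_0^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-invariant}]
Denote the two pairs in \eqref{two} by $(a,b)$ and $(a',b')$. By bimultiplicativity and \eqref{c-cond},
\[
[a',b']_n - [a,b]_n = [c_1, b]_p + [a,c_2]_m = [c_1,\beta]_p + [\alpha,c_2]_m = 0.
\]
So both are presentations of $D$. This computation is already valid over $k(s,t)$.

In an elementary step between presentations of $D$, the fixed slot is the $n$-th power of a Kummer element $z$, and the other slot is multiplied by a norm from $F(z)$. By Proposition \ref{p-step}, the value of $\partial$ in $\Gamma/\Gamma_0^n$ is therefore the same for chain equivalent presentations of $D$. On the other hand,
\[
\partial(a',b') = (\beta c_2^p)^m = \partial(a,b)\, c_2^n.
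\]
Since $\Gamma$ is torsion free, $c_2^n \in \Gamma_0^n$ would force $c_2 \in \Gamma_0$. This is excluded by \eqref{c-cond}.
\end{proof}

\subsection{Proof of Theorem B}

(1) Suppose first that $n$ is a power of $p$, so that \eqref{nm} holds. By Lemma \ref{l-admissible}, Proposition \ref{p-c} and Theorem \ref{t-invariant}, the pairs \eqref{two} present the same algebra over $k(s,t)$. It is a division algebra and the pairs are inequivalent, since this is so over the larger field $F$.

In general, write $n = n_1 n_2$, where $n_1$ is a power of $p$ and $p \nmid n_2$. Choose two pairs which agree with the above example in degree $n_1$ modulo $n_1$-th powers, and which both agree with $(s,t)$ modulo $n_2$-th powers. They present the same algebra of degree $n$. Its index is divisible by $n_1$ and by $n_2$, so it is a division algebra. The pairs are inequivalent by Lemma \ref{l-primary}.

(2) By Lemma \ref{l-primary} we may assume that $n$ is a power of $p$. Let $k'/k$ be a finite extension of degree prime to $p$. Then $\Gal(Lk'/k') = G$, and for a place $v'$ of $k'$ above $v$ we have $G_{v'} \subseteq G_v$ and $\psi_{v'} = \psi_v \circ N_{k'_{v'}/k_v}$. If $G_{v'} = C$, then $G_v = C$ by \eqref{maximal}. If $G_v = C$ and $G_{v'} \neq C$, then $\psi_{v'} = 0$. So the character attached to $(\alpha,\beta)$ over $k'$ is $\varphi \circ N_{k'/k}$. It follows that $(\alpha,\beta)$ is admissible over $k'$ and that \eqref{c-cond} still holds there.

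Now let $d$ be a positive integer with $d \equiv 1 \pmod n$. In the field
\begin{equation}
\label{levels}
k'(\!(s^{1/d})\!)(\!(t^{1/d})\!),
\end{equation}
the elements $s$ and $t$ agree with $s^{1/d}$ and $t^{1/d}$ modulo $n$-th powers. By Theorem \ref{t-invariant} for $k'$, the pairs \eqref{two} are inequivalent over this field.

Let $k_\infty$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $k$. Let $\Omega$ be the directed union of the fields \eqref{levels}, over all such $d$ and all finite subextensions $k'$ of $k_\infty/k$. A chain involves finitely many elements and isomorphisms, so the pairs \eqref{two} are inequivalent over $\Omega$. The field $\Omega$ is henselian, with residue field $k_\infty$ of characteristic $0$ and value group $\Zset_{(p)}^2$. Hence all its finite extensions have $p$-power degree. Every polynomial of degree prime to $p$ therefore has a root in $\Omega$. So every extension of $k(s,t)$ of degree prime to $p$ embeds in $\Omega$ over $k(s,t)$, which proves (2).

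(3) By Proposition \ref{p-generic}(1), it suffices to show that the generic presentations are inequivalent over $k(\UU)$. Suppose that they are equivalent. We may enlarge $k$ so that it contains an algebraic closure $\kappa$ of the prime field. A chain between the generic presentations is then defined over $\kappa(V \times \UU)$ for some integral $\kappa$-variety $V$. Since $V$ has a smooth $\kappa$-point, Sect.~\ref{s-spec} gives a chain over $\kappa(\UU)$. This chain is defined over $k_1(\UU)$, where $k_1$ is a finite extension of the prime field containing $\zeta$. By Proposition \ref{p-generic}(2), presentations of isomorphic algebras are then equivalent over every field containing $k_1$. This contradicts part (1), applied to the global field $k_1$ or $k_1(T)$.

The assertion about Kummer graphs follows from Lemma \ref{l-graph}. \qed

\subsection{An example: a division algebra of degree 9}
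\label{s-example}
Let $p=m=3$ and $k = \Fset_{19}(T)$. The cubes in $\Fset_{19}^\times$ are $\pm 1, \pm 7, \pm 8$. Set
\[
\alpha := 2, \quad \beta := T^3 - 2, \quad c_1 := T(T-2), \quad c_2 := T/(T-2).
\]
The extension $L/k$ has degree $9$ and is ramified only at the place $\qq = (T^3-2)$, whose residue field is $\Fset_{19^3}$. An element of $\Fset_{19^3}^\times$ is a cube exactly when its norm to $\Fset_{19}$ is a cube. In particular, all constants are cubes at $\qq$. So $G_\qq = C$, and $(\alpha,\beta)$ is admissible.

The residues of $c_1$ and $c_2$ at $\qq$ have norms
\[
2 \cdot (-6) = 7 \quad \mbox{and} \quad 2/(-6) = 6.
\]
Thus $c_1$ is a cube at $\qq$ and $c_2$ is not. At every other place with $G_v = C$, the element $2$ is a cube, so the place has degree divisible by $3$ and $c_2$ is a unit there. Hence $\varphi(c_2) = \psi_\qq(c_2) \neq 0$.

The classes $[\alpha,c_2]_3$ and $[\beta,c_1]_3$ are unramified away from $T=0$ and $T=2$; here we use that $\beta$ is a cube at infinity. Their residues are $2$ and $-2$ at $T=0$, and $2^{-1}$ and $6$ at $T=2$. These agree modulo cubes, so the two classes are equal. Therefore \eqref{c-cond} holds. By Theorem \ref{t-invariant}, the pairs \eqref{example} are inequivalent presentations of one division algebra.

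\end{document}
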